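\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cst}{\textup C^*}
\newcommand{\Cont}{\textup C}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\K}{\mathrm K}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\Boot}{\mathfrak B}
\newcommand{\T}{\mathfrak T}
\newcommand{\Kr}{\mathfrak K}
\newcommand{\n}{\mathfrak n}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
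\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}

\title[Integral UCTs for actions of finite groups]{Universal coefficient theorems for actions of finite groups on $\Cst$-algebras without inverting the group order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Universal Coefficient Theorem with finitely many test objects for the whole equivariant bootstrap class of a finite group~$G$ whose Sylow subgroups are cyclic of cube-free order. This classifies the pointwise outer $G$-actions on stable Kirchberg algebras in that class. For an arbitrary finite group, it suffices to invert the primes where the hypothesis fails. We also show that each odd prime where it fails must be inverted. So the hypothesis is necessary and sufficient for groups of odd order. At the prime~$2$, finitely many Sylow subgroups remain undecided.
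\end{abstract}

\maketitle

\section{Introduction}

Gabe and Szab\'o~\cite{GS} proved that pointwise outer actions of a finite group~$G$ on stable Kirchberg algebras are determined up to cocycle conjugacy by their $\KK^G$-equivalence class. To turn this into a classification by algebraic invariants, one needs an equivariant version of the Universal Coefficient Theorem (UCT) of Rosenberg and Schochet~\cite{RS}. Its natural domain is the equivariant bootstrap class~$\Boot^G$ of actions that are $\KK^G$-equivalent to actions on Type~I $\Cst$-algebras.

K\"ohler~\cite{Koehler} found such a theorem for groups of prime order, and Meyer~\cite{Meyer} applied it to Kirchberg algebras. Meyer and Nadareishvili~\cite{MN1} treated all finite groups after inverting~$|G|$. More recently, they extended K\"ohler's integral theorem to cyclic groups of square-free order~\cite{MN2}. For general~$G$, there is a spectral sequence by Dell'Ambrogio~\cite{DA} and a description of~$\Boot^G$ through module spectra by Bunke and D\"unzinger~\cite{BD}.

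The invariants in \cite{Koehler,MN1,MN2} are represented by finitely many compact objects or, equivalently, by one. This finiteness is the substance of these results: the collection of all compact objects gives a UCT for formal reasons (see~\cite{DSS}). As far as we know, no such theorem on all of~$\Boot^G$ was known for any non-cyclic group, or for any group whose order has a square factor. We prove one for many such groups, and we show that there is none for most others.

Our proofs borrow several ideas from representation theory. We construct analogues of cluster tilting objects, with torsion subgroups in the role of~$\Ext^1$ (compare~\cite{BIKR}). The resulting rings are Gorenstein, as in the framework of~\cite{DSS}. The hardest case, $G=\Z/p^2$, is reduced to lattices over a curve singularity, in the spirit of Iyama--Yoshino reduction~\cite{IY} and Kn\"orrer periodicity~\cite{Knoerrer}. The lattices we then use are modelled on the tilting objects of Buchweitz, Iyama and Yamaura~\cite{BIY}. The negative result adapts Oppermann's method~\cite{Opp} of bounding dimensions of triangulated categories by families of objects.

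Let $S$ be a proper subset of the set of primes, possibly empty, and let $\Z_S\coloneqq\Z[S^{-1}]$. An object~$B$ of $\KK^G$ is \emph{$S$-divisible} if $p\cdot\id_B$ is invertible for all $p\in S$. We call an object \emph{compact} if it lies in the thick subcategory generated by the \emph{orbits} $\Cont(G/H)$, $H\subseteq G$. A compact object~$C$ gives a $\Z/2$-graded ring and a functor to graded right modules over it:
\[
\Kr\coloneqq\KK^G_*(C,C)\otimes\Z_S,\qquad U(A)\coloneqq\KK^G_*(C,A)\otimes\Z_S.
\]

\begin{theorem}\label{thm:main}
Let $G$ be a finite group. Assume that for each prime $p\notin S$, the Sylow $p$-subgroups of~$G$ are cyclic of order at most~$p^2$. Then there is a compact object~$C$ with the following properties. The ring~$\Kr$ is free of finite rank over~$\Z_S$. For $A\in\Boot^G$ and $S$-divisible $B\in\KK^G$, there is a natural short exact sequence
\begin{equation}\label{eq:UCT}
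\Ext^1_\Kr\bigl(U(\Sigma A),U(B)\bigr)\rightarrowtail\KK^G_0(A,B)\twoheadrightarrow\Hom_\Kr\bigl(U(A),U(B)\bigr).
\end{equation}
The functor~$U$ induces a bijection from the $\KK^G$-equivalence classes of $S$-divisible objects of~$\Boot^G$ to the isomorphism classes of countable graded $\Kr$-modules of finite projective dimension.
\end{theorem}

The hypothesis is vacuous in the situation of~\cite{MN1}, where $S$ contains all prime divisors of~$|G|$; that case is an ingredient of our proof. For $S=\emptyset$, no divisibility is required of~$B$.

\begin{theorem}\label{thm:no}
Let $p\notin S$. Assume that $p$ is odd and the Sylow $p$-subgroups of~$G$ are not cyclic of order at most~$p^2$, or that $p=2$ and $G$ has an abelian subgroup of order~$16$. Then for each compact object~$C$, there are an $S$-divisible $X\in\Boot^G$ and two elements of $\KK^G_1(X,X)$ that act by zero on $U(X)$ and have nonzero product. Hence no compact object gives a natural exact sequence~\eqref{eq:UCT}.
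\end{theorem}

In particular, \emph{a group of odd order has a UCT~\eqref{eq:UCT} on its whole bootstrap class if and only if its Sylow subgroups are cyclic of cube-free order}. The same condition characterises the groups with finitely many indecomposable integral representations~\cite{Jones}. We do not obtain a complete answer at the prime~$2$; see Remark~\ref{rem:two}.

\section{Equivariant \texorpdfstring{$\KK$}{KK}-theory}

\subsection{Functors and localisation}

All $\Cst$-algebras are separable. We write $[X,Y]$ for $\KK^G_0(X,Y)$ and $[X,Y]_*$ for the $\Z/2$-graded group. We use the triangulated structure of $\KK^G$ from~\cite{MNest} and the following facts from~\cite{DA}. Induction is left and right adjoint to restriction, the double coset formula holds, and $\Ind_H^G\Res^G_HX\cong\Cont(G/H)\otimes X$. Every compact object~$X$ has a compact dual~$X^\vee$. For a product group $K\times P$, inflation $\Inf\colon\KK^P\to\KK^{K\times P}$ is left adjoint to $X\mapsto X\rtimes K$ by the Green--Julg Theorem. The class~$\Boot^G$ is the localising subcategory generated by the orbits with cyclic stabilisers \cite[Corollary~3.3]{MN1}.

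Let $A_S$ be the tensor product of~$A$ with the UHF algebra of type $\prod_{p\in S}p^\infty$. Then $[A,B]\cong[A_S,B]$ for $S$-divisible~$B$, and $[X,A_S]\cong[X,A]\otimes\Z_S$ for compact~$X$ \cite[Section~4]{MN1}. Let $\T^G_S$ be the thick subcategory generated by the objects $\Cont(G/H)_S$. Its morphism groups are finitely generated over~$\Z_S$. If $S$ consists of all primes except~$p$, we write $A_{(p)}$ and $\T^G_{(p)}$, and we omit the index on orbits in $\T^G_{(p)}$. By duality and the K\"unneth formula, the morphism group between external tensor products of such objects is the tensor product of the morphism groups when these are torsion-free (compare \cite[Section~3]{MN2}).

If $G$ is abelian, then its elements act by equivariant automorphisms, and its characters act through the representation ring $[\C,\C]$. So $\Z[\widehat G\times G]$ acts by natural endomorphisms of the identity functor of~$\KK^G$. We call this the \emph{central action}.

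Let $\add(X)$ consist of the retracts of finite sums of copies of~$X$, and put $\add_*(X)\coloneqq\add(X\oplus\Sigma X)$.

\subsection{Duality}

\begin{lemma}\label{lem:duality}
For $X,Y\in\T^G_S$, there is a natural short exact sequence
\[
\Ext^1_{\Z_S}([Y,\Sigma X],\Z_S)\rightarrowtail[X,Y]\twoheadrightarrow\Hom([Y,X],\Z_S).
\]
The pairing in it is $(\alpha,\beta)\mapsto t(\beta\alpha)=t(\alpha\beta)$ for linear functionals~$t$ on the endomorphism rings.
\end{lemma}

\begin{proof}
The algebra $A\coloneqq(X\otimes Y^\vee)\rtimes G$ is in the ordinary bootstrap class. We have $[Y,X]_*\cong\K_*(A)$ and $[X,Y]_*\cong\KK_*(A,\C_S)$. Apply the UCT of~\cite{RS}. Let $t(\varphi)$ be the pairing of~$\id$ with~$\varphi$. Naturality in $X$ and~$Y$ gives the two formulas.
\end{proof}

\begin{definition}
Objects $X,Y\in\T^G_S$ are \emph{compatible} if $[X,Y]_*$ is torsion-free. Let $C^\perp$ consist of the objects compatible with~$C$. We call~$C$ \emph{cluster tilting} if $C^\perp=\add_*(C)$.
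\end{definition}

By Lemma~\ref{lem:duality}, compatibility is symmetric, and $[X,Y]$ and $[Y,X]$ are dual lattices if $X$ and~$Y$ are compatible. If $Y$ is compatible with $Z$ and~$Z'$, then the torsion subgroup of $[Y,\operatorname{cone}(Z\to Z')]_*$ is that of the cokernel of $[Y,Z]_*\to[Y,Z']_*$. A similar statement holds in the other variable.

\subsection{A criterion for a Universal Coefficient Theorem}

\begin{proposition}\label{pro:criterion}
Let $C$ be a compact object such that $\add(C)$ contains the orbits with cyclic stabilisers. If $C_{(p)}$ is cluster tilting in $\T^G_{(p)}$ for all $p\notin S$, then the conclusions of Theorem~\ref{thm:main} hold for~$C$.
\end{proposition}

\begin{proof}
The ring~$\Kr$ is finitely generated and torsion-free over~$\Z_S$, hence free. Lemma~\ref{lem:duality} gives $\Kr\cong\Hom_{\Z_S}(\Kr,\Z_S)$ as modules. So $\Ext^1_\Kr(W,\Kr\otimes V)\cong\Ext^1_{\Z_S}(W,V)=0$ if $W$ and~$V$ are free over~$\Z_S$. Thus a $\Z_S$-free $\Kr$-module of finite projective dimension is projective. Hence finite projective dimension implies projective dimension at most~$1$.

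Let $X\in\T^G_S$ and $p\notin S$. Choose a map $C'\to X_{(p)}$ with $C'\in\add_*(C_{(p)})$ that is surjective on~$U$. Its fibre~$Y$ has $U(Y)\subseteq U(C')$, so $Y\in C_{(p)}^\perp=\add_*(C_{(p)})$. Thus all localisations of the finitely generated module $U(X)$ have projective dimension at most~$1$, and so does $U(X)$.

For any~$A$, the module $U(A)$ is the filtered colimit of $U(X)$ over the maps $X\to A_S$ with $X\in\T^G_S$. So it has flat dimension at most~$1$. Countably presented flat modules have projective dimension at most~$1$~\cite{Jensen}. Hence $U(A)$ has finite projective dimension, and so it has a projective resolution of length~$1$. If $A\in\Boot^G$, then $A_S$ is in the localising subcategory generated by~$C_S$. In this situation, the abstract UCT \cite[Theorem~2.3]{MN1} gives~\eqref{eq:UCT}.

By~\eqref{eq:UCT}, an isomorphism of invariants lifts to a morphism. For $S$-divisible objects of~$\Boot^G$, its cone vanishes because $C_S$ generates them. Finally, a countable projective resolution of length~$1$ is induced by a map between retracts of countable sums of $C_S$ and~$\Sigma C_S$. The cone of this map realises the resolved module.
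\end{proof}

\section{Generators for cyclic groups of order \texorpdfstring{$p$ and $p^2$}{p and p2}}\label{sec:cyclic}

Let $P$ be cyclic of order $p$ or~$p^2$. We work in $\T\coloneqq\T^P_{(p)}$ and construct a cluster tilting object there. Fix generators $\gamma$ of~$P$ and $\chi$ of~$\widehat P$. Viewing them as indeterminates, the central action makes $\T$ linear over the regular local ring $R\coloneqq\Z[\chi,\gamma]_{(p,\chi-1,\gamma-1)}$.

\begin{lemma}\label{lem:detect}
If $X,Y\in\T$ are nonzero, then $\K_*(X)\neq0$ and $[X,Y]_*\neq0$.
\end{lemma}

\begin{proof}
Let a subgroup $H\subseteq P$ act on the circle~$\mathbb T$ through~$\chi$. By Bott periodicity, $\Cont(\mathbb T)$ is the cone of $1-\chi$ on~$\C$. Since the action is free, it is also, up to suspension, the cone of $1-\gamma'$ on $\Cont(H)$ for a generator $\gamma'$ of~$H$. By Nakayama's Lemma, both $\K^H_*(X)=0$ and $\K_*(X)=0$ are therefore equivalent to $\K^H_*(X\otimes\Cont(\mathbb T))=0$. This gives the first claim. The second follows because $[X,Y]_*=\K^P_*(X^\vee\otimes Y)$ and $\K_*(X^\vee\otimes Y)\neq0$ by the K\"unneth formula.
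\end{proof}

\subsection{Objects indexed by subsets}

Let $\Phi$ be the $p$th cyclotomic polynomial. Put $x\coloneqq\chi-1$ and $u\coloneqq\gamma-1$. If $|P|=p$, let $a\coloneqq\Phi(\chi)+\Phi(\gamma)-p$ and $\Lambda\coloneqq\{x,a,u\}$. If $|P|=p^2$, let
\[
a\coloneqq\Phi(\chi)+\Phi(\gamma^p)-p,\qquad b\coloneqq\Phi(\chi^p)+\Phi(\gamma)-p,\qquad\Lambda\coloneqq\{x,a,b,u\}.
\]
We call the elements of~$\Lambda$ \emph{letters}, order them as listed, and write subsets as words. For $I\subseteq\Lambda$, let $\bar I$ be its complement and $\ell_I\in R$ the product of its letters. The objects below behave like the matrix factorisations $(\ell_I,\ell_{\bar I})$ of~$\ell_\Lambda$, although we do not use such a model.

Modulo~$x$, the other letters become the irreducible factors of $\gamma^{|P|}-1$. Modulo~$u$, they become those of $\chi^{|P|}-1$. For $|P|=p^2$, we have $a-\Phi(\chi)\in(u\Phi(\gamma))$ and $b-\Phi(\gamma)\in(x\Phi(\chi))$. So Nakayama's Lemma gives
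\[
(a,b)=(\Phi(\chi),\Phi(\gamma)),\qquad(xa,bu)=(\chi^p-1,\gamma^p-1).
\]
Thus $R/(i,j)$ is a cyclotomic discrete valuation ring for distinct letters $i,j$, except that $R/(a,b)=\Zp[\zeta_p]\otimes\Zp[\zeta_p]$. No three letters have a common zero in characteristic~$0$. The maximal ideal of~$R$ is generated by $x,u,a$, and also by $x,u,b$. Let $Q_{ij}\coloneqq R/(i,j)\otimes\Q$. For disjoint $I,J$, the complete intersection $R/(\ell_I,\ell_J)$ is an order in $\prod_{i\in I,j\in J}Q_{ij}$; it is zero if $I$ or~$J$ is empty. Put
\[
R_{I,J}\coloneqq R/(\ell_{I\cap J},\ell_{\bar I\cap\bar J}).
\]

Denote the orbits, in order of increasing stabiliser, by $M_x$, $M_{xa}$ and, if $|P|=p^2$, $M_{xab}$. The group $[\Cont(P/H),\Cont(P/H')]_*=\K^H_*(\Cont(P/H'))$ is concentrated in degree~$0$. It is the cyclic module $R/(\chi^{|H\cap H'|}-1,\gamma^{[P:HH']}-1)$. By the formulas above, this says $[M_I,M_J]\cong R_{I,J}$ for orbits.

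For $i<j$, let $V_{ij}X$ be the $Q_{ij}$-part of $[M_I,X]\otimes\Q$ for an orbit~$M_I$ with $i\in I$, $j\notin I$. The choice of orbit is irrelevant because the canonical maps between two such orbits are invertible on this part. Let $V_{ji}X\coloneqq V_{ij}\Sigma X$. These functors are homological, and
\[
[X,Y]\otimes\Q\cong\bigoplus_{i\neq j}\Hom_{Q_{ij}}(V_{ij}X,V_{ij}Y),
\]
since this holds on the orbits and their suspensions. We call the summands \emph{components}. We say that $X$ has \emph{type}~$I$ if $V_{ij}X$ is free of rank one for $i\in I$, $j\notin I$ and vanishes otherwise. We write $c\sim c'$ if $c$ and~$c'$ differ by a unit in the integral closure of~$\Zp$ in~$Q_{ij}$. An element $c\in R$ with $c\sim1$ on one component is a unit.

\begin{lemma}\label{lem:cyclic}
Let $X,Y$ be compatible objects of types $I,J$.
\begin{enumerate}
\item If $[X,Y]=R\alpha$, then $[X,Y]\cong R_{I,J}$ and $[Y,X]=R\beta$, with $\beta\alpha\sim\ell_{I\triangle J}$ on each component of $[X,Y]$.
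\item If $X$ is compatible with itself, then $[X,X]=R\cdot\id_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
On objects that have a type, $t$ has the form $\sum\operatorname{tr}_{Q_{ij}/\Q}(w_{ij}\,\cdot\,)$. The weights $w_{ij}$ do not depend on the object because $t(\alpha\beta)=t(\beta\alpha)$. For disjoint $I',I''$, the dual of $R/(\ell_{I'},\ell_{I''})$ for the ordinary trace form is generated by the inverse of the Jacobian determinant $\operatorname{Jac}(\ell_{I'},\ell_{I''})$ \cite[\S10]{Kunz}. On $Q_{ij}$, this determinant is $\ell_{(I'\cup I'')\setminus ij}\operatorname{Jac}(i,j)$. The endomorphism rings of the orbits and their suspensions are self-dual for~$t$, and they involve all components. So $w_{ij}^{-1}\sim\ell_{\Lambda\setminus ij}\operatorname{Jac}(i,j)$. Therefore, the $t$-dual of $R_{I,J}$ is generated by an element $\delta\sim\ell_{I\triangle J}$.

In~(1), the annihilator of~$\alpha$ is determined by its components, and the claim follows by duality. In~(2), we have $R\cdot\id\subseteq[X,X]\subseteq\delta R\cdot\id$ with $\delta\sim1$. So the index of the first lattice in the last is~$1$.
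\end{proof}

A \emph{standard family} consists of objects $M_I$ of type~$I$, for some nonempty proper subsets $I\subseteq\Lambda$, such that $M_{\bar I}=\Sigma M_I$ belongs to it and each $[M_I,M_J]$ is torsion-free and cyclic. We choose generators $\rho_{I,J}\in[M_I,M_J]$. The orbits and their suspensions form a standard family. We say that $J$ lies \emph{between} $I$ and~$K$ if $I\cap K\subseteq J\subseteq I\cup K$.

\begin{lemma}\label{lem:compose}
The following hold up to units of~$R$ in a standard family.
\begin{enumerate}
\item If $J$ lies between $I$ and~$K$, then $\rho_{J,K}\rho_{I,J}=\rho_{I,K}$.
\item If $I\subseteq J$, then $\rho_{I,J}\rho_{K,I}=\ell_{(K\cap J)\setminus I}\,\rho_{K,J}$ for all~$K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(1), we may assume $\rho_{I,K}\neq0$. Write $\rho_{J,K}\rho_{I,J}=c\rho_{I,K}$ and $\rho_{J,I}\rho_{K,J}=c'\rho_{K,I}$. On a component of $[M_I,M_K]$, Lemma~\ref{lem:cyclic} gives $cc'\ell_{I\triangle K}\sim\ell_{I\triangle J}\ell_{J\triangle K}=\ell_{I\triangle K}$. So $c$ is a unit.

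In~(2), write the left side as $c\rho_{K,J}$ and let $\ell\coloneqq\ell_{(K\cap J)\setminus I}$. Then $c$ vanishes on the components $(i,j)$ with $i\notin I$, so $c\in\ell R_{K,J}$. If there is no other component, both sides vanish. On any other component $(i,j)$, the sets $K,I,J$ differ only in the at most two letters besides $i,j$. So one of them lies between the other two. In each of the three cases, (1) and Lemma~\ref{lem:cyclic} give $c\sim\ell$. So $c$ is a unit multiple of~$\ell$.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $\Lambda=I\sqcup J\sqcup I'$, where $J\neq\emptyset$ and $I$, $I\cup J$ index members of a standard family. The cone~$Y$ of $\rho_{I,I\cup J}$ has type~$J$. It is compatible with itself and with each member~$M_K$, and there is an exact sequence
\begin{equation}\label{eq:cone}
R/(\ell_{K\cap J},\ell_{I'\setminus K})\rightarrowtail[M_K,Y]\twoheadrightarrow R/(\ell_{K\cap J},\ell_{I\setminus K}).
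\end{equation}
If $M_J$ is a member, then $Y\cong M_J$, and the canonical map $M_{I\cup J}\to Y$ is a generator.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:compose}(2) computes the cokernel of $[M_K,\rho_{I,I\cup J}]$ and the kernel of $[M_{\bar K},\rho_{I,I\cup J}]$. This gives~\eqref{eq:cone}, and compatibility with~$M_K$. The type is read off from the long exact sequences for~$V_{ij}$. Comparing types gives $[Y,M_I]=0$ and $[\Sigma Y,M_{I\cup J}]=0$. So $[Y,M_I]_*\to[Y,M_{I\cup J}]_*$ is zero, and $Y$ is compatible with itself.

If $M_J$ is a member, then $[M_I,M_J]=0$. So $\rho_{I\cup J,J}$ factors through a map $Y\to M_J$. By~\eqref{eq:cone} for $K=I\cup J$ and $K=I'$, this map induces an isomorphism on $[M_{I\cup J},-]_*$. It is invertible by Lemma~\ref{lem:detect}.
\end{proof}

\begin{proposition}\label{pro:family}
The orbits extend to a standard family indexed by all nonempty proper subsets of~$\Lambda$. With $M_\emptyset=M_\Lambda=0$, there are exact triangles
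\[
M_I\xrightarrow{\rho}M_{I\cup J}\xrightarrow{\rho}M_J\to\Sigma M_I
\]
for all disjoint $I,J$. Automorphisms of~$P$ fix each $M_I$ up to isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cyclic}, we may add $Y$ and $\Sigma Y$ from Lemma~\ref{lem:cone} to the family once all $[M_K,Y]$ are cyclic. By~\eqref{eq:cone}, this is automatic unless $K$ meets~$J$ and contains neither $I$ nor~$I'$. For $|P|=p$, we take $(I,J,I')=(x,a,u)$, and there is no such~$K$ in the family. For $|P|=p^2$, we take successively
\[
(I,J,I')=(x,a,bu),\quad(xa,b,u),\quad(x,ab,u),\quad(b,au,x).
\]
There is no exceptional~$K$ in the first two steps. In the last two, $J=jj'$ has two letters, and the exceptional sets are $j$ and~$j'$. We factor $\rho_{x,xab}$ through $M_{xa}$ and $\rho_{b,abu}$ through~$M_{ab}$. The octahedral axiom and Lemma~\ref{lem:cone} then give a triangle $M_j\to Y\to M_{j'}$. Since $[M_j,M_{j'}]=0$, the modules $[M_j,Y]$ and $[Y,M_{j'}]$ are quotients of $[M_j,M_j]$ and $[M_{j'},M_{j'}]$. So they are cyclic, and so is $[M_{j'},Y]$ by Lemma~\ref{lem:cyclic}.

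The triangles come from Lemma~\ref{lem:cone}. The last claim follows inductively because automorphisms fix the orbits and preserve generators.
\end{proof}

\subsection{Splitting off summands}

Let $M\coloneqq\bigoplus_IM_I$, so that $\Sigma M\cong M$.

\begin{lemma}\label{lem:split}
Let $X\in M^\perp$ and $i\in I\neq\Lambda$. If the $R$-module $[M_i,X]$ has a direct summand isomorphic to $[M_i,M_I]$, then $M_I$ is a direct summand of~$X$.
\end{lemma}

\begin{proof}
Let $\rho\coloneqq\rho_{i,I}$ and $\rho'\coloneqq\rho_{I,i}$. Let $v$ generate the summand, and choose an $R$-linear map $\lambda\colon[M_i,X]\to[M_i,M_I]$ with $\lambda(v)=\rho$. The map~$v$ lives on the components $(i,j)$ with $j\notin I$, and $\Sigma^{-1}M_{I\setminus i}\to M_i$ lives on those with $j\in I$. So their composite vanishes, and $v=\alpha\rho$ for some $\alpha\colon M_I\to X$.

If $w\in[M_i,X]$ and $w\rho'=0$, then $w$ vanishes on the components with $j\notin I$, so $\lambda(w)=0$. Thus $w\rho'\mapsto t(\lambda(w)\rho')$ is a functional on a subgroup of $[M_I,X]$. The quotient by this subgroup embeds into $[M_{I\setminus i},X]$ and is torsion-free. So the functional extends to $[M_I,X]$. By duality, it is given by some $\beta\colon X\to M_I$. Taking $w\in Rv$ shows $\beta v=\rho$. So $(1-\beta\alpha)\rho=0$, and $\beta\alpha$ is a unit in the local ring $[M_I,M_I]$.
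\end{proof}

\begin{proposition}\label{pro:split}
Let $X\in M^\perp$. If $|P|=p$, or if $|P|=p^2$ and $V_{ab}X=0$, then $X$ is a direct sum of objects~$M_I$.
\end{proposition}

\begin{proof}
Splitting off an~$M_I$ lowers the rank of $\K_*(X)$. So we may assume that $X$ has no such summand. By Lemma~\ref{lem:detect}, it suffices to show $[M_x,X]_*=0$.

Suppose that letters $i,j,l$ generate the maximal ideal of~$R$. Every lattice over $R/(i,jl)$ is a sum of copies of $R/(i,jl)$, $R/(i,j)$ and $R/(i,l)$. Indeed, a lattice without free summands over this Gorenstein ring is a module over the endomorphism ring of its maximal ideal~\cite{Bass}, and that is the product $R/(i,j)\times R/(i,l)$ of discrete valuation rings. All three modules have the form $[M_i,M_I]$. So by Lemma~\ref{lem:split}, $[M_i,X]$ vanishes if it is a module over $R/(i,jl)$. The same holds for~$\Sigma X$. This settles the case $|P|=p$.

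For $|P|=p^2$, it shows that $V_{ik}X=0$ implies $[M_i,X]=0$ whenever $k\in\{a,b\}$ and $i\neq k$, and likewise for~$\Sigma X$. Starting from $V_{ab}X=V_{ba}\Sigma X=0$, we get
\begin{align*}
[M_a,X]=0&\implies V_{xa}\Sigma X=V_{ax}X=0\implies[M_x,\Sigma X]=0,\\
[M_b,\Sigma X]=0&\implies V_{xb}X=V_{bx}\Sigma X=0\implies[M_x,X]=0.\qedhere
\end{align*}
\end{proof}

Thus $M$ is cluster tilting if $|P|=p$. It then consists of K\"ohler's three generators and their suspensions.

\subsection{Reduction to lattices over a curve}

Now let $|P|=p^2$. Write
\[
M=N\oplus\Sigma N\oplus N_0,\qquad N\coloneqq\bigoplus_{J\subseteq xu}M_{aJ},
\]
where $N_0\cong\Sigma N_0$ is the sum of those $M_I$ for which $I$ contains both or neither of $a,b$. Let $O\coloneqq R/(a,b)$ and
\[
\Gamma\coloneqq O[y,z]/(y^2-x,\ z^2-u).
\]
We grade $\Gamma$ by $(\Z/2)^2$, with $\deg O=0$, $\deg y=(1,0)$ and $\deg z=(0,1)$. The \emph{even} degrees are $0$ and $\sigma\coloneqq(1,1)$. A \emph{lattice} is a graded $\Gamma$-module that is free of finite rank over~$\Zp$. An index $0$ or~$\ev$ denotes the degree-$0$ or the even part.

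The ring~$O$ is Gorenstein, and $\Gamma$ has the $O$-basis $1,y,z,yz$. So the $\Zp$-dual of~$\Gamma$ is the shifted module $\Gamma(\sigma)$. In particular, lattices~$L$ are reflexive and satisfy $\Ext^1_\Gamma(L,\Gamma)=0$. Let $\Gamma'$ be the localisation of $\Z[y,z]/(\Phi(1+y^2))$ at $(p,y,z)$. It is regular of dimension~$2$ with maximal ideal $\n'=(y,z)$, and $p$ is a unit multiple of~$y^d$, where $d\coloneqq2(p-1)$. We have
\begin{equation}\label{eq:hyper}
\Gamma=\Gamma'/(h),\qquad h\coloneqq\Phi(1+z^2)-\Phi(1+y^2)\equiv z^d-y^d\bmod\n'^{\,d+1}.
\end{equation}
We may instead localise only the degree-$0$ part of $\Z[y,z]/(\Phi(1+y^2))$, with the same result, so $\Gamma'$ is graded. Since $h$ has degree~$0$, every lattice has a graded free resolution of period~$2$~\cite{Eisenbud}.

For $X\in M^\perp$, let $\Psi X$ be the image of $[N,X]$ in its $(a,b)$-component. Identify the subsets $J\subseteq xu$ with $(\Z/2)^2$. On the $(a,b)$-component, each $[M_{aJ},M_{aJ'}]$ becomes a free $O$-module of rank one with a rationally invertible generator. By Lemma~\ref{lem:compose}, we may rescale the generators so that the square of inclusions commutes and the reverse arrows are $x$ or~$u$ times the inverses. The diagonal composites are then generators as well. So modules over this category are graded $\Gamma$-modules, and $\Psi$ is a functor to lattices. It sends the $M_{aJ}$ to the four shifts of~$\Gamma$, and it kills $N_0$ and~$\Sigma N$.

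\begin{lemma}\label{lem:factor}
Let $C\in\add(N\oplus N_0)$ and $X\in M^\perp$. Then $\Psi\colon[C,X]\to\Hom_\Gamma(\Psi C,\Psi X)_0$ is surjective. Its kernel consists of the maps that factor through $\add(N_0)$.
\end{lemma}

\begin{proof}
By the Yoneda Lemma, it suffices to show that a map $\varphi\colon M_{aJ}\to X$ with vanishing $(a,b)$-component factors through $\add(N_0)$. The composite $\varphi\rho_{a,aJ}$ lives on the components $(a,j)$ with $j\notin bJ$. So it kills $\Sigma^{-1}M_{bJ}\to M_a$. Hence $\varphi\rho_{a,aJ}=\varphi'\rho_{aJ,abJ}\rho_{a,aJ}$ for some $\varphi'\colon M_{abJ}\to X$. Then $\varphi-\varphi'\rho_{aJ,abJ}$ factors through the cone~$M_J$ of $\rho_{a,aJ}$. Both $M_{abJ}$ and $M_J$ lie in $\add(N_0)$.
\end{proof}

\begin{proposition}\label{pro:reduction}
The functor~$\Psi$ from $M^\perp$ to lattices is full and essentially surjective. A map that it kills factors through $\add(M)$. Two objects $X,Y\in M^\perp$ are compatible if and only if $\Ext^1_\Gamma(\Psi X,\Psi Y)_\ev=0$.
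\end{proposition}

\begin{proof}
A \emph{presentation} of $X\in\T$ is an exact triangle $Z\to C\to X\to\Sigma Z$ with $Z,C\in\add(N\oplus N_0)$ such that each map $Z\to N_0$ extends to~$C$. Given one, let $L\coloneqq\coker(\Psi Z\to\Psi C)$. For $Y\in M^\perp$, Lemma~\ref{lem:factor} gives
\begin{equation}\label{eq:coker}
\coker\bigl([C,Y]\to[Z,Y]\bigr)\cong\coker\bigl(\Hom(\Psi C,\Psi Y)_0\to\Hom(\Psi Z,\Psi Y)_0\bigr).
\end{equation}
Since $\Gamma\otimes\Q$ is semisimple, the torsion subgroup on the right is $\Ext^1_\Gamma(L,\Psi Y)_0$. Thus
\begin{equation}\label{eq:torsion}
\text{the torsion subgroup of }[X,\Sigma Y]\text{ is }\Ext^1_\Gamma(L,\Psi Y)_0.
\end{equation}
Taking $Y=M$ shows that $X\in M^\perp$ if $L$ is a lattice. The group~\eqref{eq:coker} vanishes for $Y=\Sigma N\oplus N_0$. By duality, $[Y,Z]\to[Y,C]$ is then injective, so $[N\oplus N_0,C]\to[N\oplus N_0,X]$ is surjective. With Lemma~\ref{lem:factor}, this gives $\Psi X\cong L$ whenever $X\in M^\perp$.

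\emph{Essential surjectivity.} Lift a free presentation of a lattice to a map $Z\to C'$ in $\add(N)$. Choose a map $Z\to C''$ with $C''\in\add(N_0)$ through which all maps $Z\to N_0$ factor. The cone of $Z\to C'\oplus C''$ realises the lattice.

\emph{Each $X\in M^\perp$ has a presentation.} Choose $C\to X$ with $C\in\add(N\oplus N_0)$ that is surjective on $[N\oplus N_0,-]$. Let $Z$ be its fibre. By Lemma~\ref{lem:factor} for $\Sigma X$ and~$\Sigma C$, the cokernel of $[\Sigma N,C]\to[\Sigma N,X]$ is $\Psi\Sigma X$. This is torsion-free, so $Z\in M^\perp$. Since $V_{ab}C\to V_{ab}X$ is surjective and $V_{ba}C=0$, we get $V_{ba}Z=0$. Proposition~\ref{pro:split} for~$\Sigma Z$ gives $Z\in\add(N\oplus N_0)$. Finally, $[N_0,Z]\to[N_0,C]\to[N_0,X]$ is a short exact sequence of free $\Zp$-modules. Its dual shows that maps $Z\to N_0$ extend to~$C$.

\emph{Fullness.} A map $\Psi X\to\Psi Y$ yields a map $\psi\colon C\to Y$ whose restriction to~$Z$ is killed by~$\Psi$. That restriction factors through $\add(N_0)$. So it extends to a map $\psi'\colon C\to Y$ that factors through $\add(N_0)$. Then $\psi-\psi'$ descends to the required map $X\to Y$.

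\emph{The kernel.} Let $\varphi\colon X\to Y$ with $\Psi\varphi=0$. Choose $C\to C''$ with $C''\in\add(N_0)$ through which all maps $C\to N_0$ factor. The composite $Z\to C''$ is a presentation of its cone~$W$ with $L=0$. So $W\in M^\perp$ and $V_{ab}W=0$, and hence $W\in\add(M)$. By the octahedral axiom, $W$ is also the cone of $C\to X\oplus C''$. The restriction of~$\varphi$ to~$C$ factors through~$C''$ by Lemma~\ref{lem:factor}. So $\varphi$ factors through~$W$.

\emph{Compatibility.} Let $X\in M^\perp$. The kernel of $[N,Z]\to[N,C]$ is the $\Zp$-dual of~\eqref{eq:coker} for $Y=N$. So it is the kernel of $\Psi Z(\sigma)\to\Psi C(\sigma)$, and it lives on the $(a,b)$-component. It is also the cokernel of $[N,\Sigma C]\to[N,\Sigma X]$, and $[N,\Sigma C]$ has no $(a,b)$-component. So it equals $\Psi\Sigma X$. Thus $\Psi\Sigma X$ is a second syzygy of $\Psi X(\sigma)$. By periodicity, it agrees with $\Psi X(\sigma)$ up to projective summands. Apply this to~$Y$, and use~\eqref{eq:torsion} for $Y$ and~$\Sigma Y$.
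\end{proof}

\subsection{Powers of the maximal ideal}

Let $\n\coloneqq(y,z)\subseteq\Gamma$. For $j\ge0$, let $D_j$ be $\n^j$ with the grading shifted so that $y^j$ has degree~$0$. It is generated in even degrees. By~\eqref{eq:hyper} and Nakayama's Lemma, $\n^d=y\n^{d-1}$. Hence $D_j\cong\bar\Gamma\coloneqq\Gamma[z/y]$ for $j\ge d-1$. Put
\[
D\coloneqq\bigoplus_{j=0}^{d-1}D_j\oplus D_j(\sigma).
\]

For a module~$L$, multiplication by $y$ and~$z$ defines a representation $\kappa(L)\coloneqq(L/\n L\rightrightarrows\n L/\n^2L)$ of the Kronecker quiver over~$\mathbb F_p$. If $L$ is generated in even degrees, then these two spaces are the even and odd parts of $L/\n^2L$. Let $\kappa_i$, $i\ge-1$, be the indecomposable preprojective representation of dimension $(i+1,i+2)$. We use the following standard facts \cite[Section~VIII.7]{ARS}. The endomorphism ring of~$\kappa_i$ is~$\mathbb F_p$. The only indecomposables with a nonzero map to~$\kappa_j$ are the~$\kappa_i$ with $i\le j$. The functor $\Ext^1(\kappa_i,-)$ is right exact and kills all indecomposables except the~$\kappa_l$ with $l\le i-2$. By~\eqref{eq:hyper}, $\kappa(D_j)$ is a quotient of~$\kappa_j$, and it equals $\kappa_j$ for $j\le d-2$.

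\begin{lemma}\label{lem:lift}
Let $L$ be a lattice generated in even degrees, and let $i\geq0$ with $\Ext^1(\kappa_i,\kappa(L))=0$. Then $\Ext^1_\Gamma(D_i,L)_\ev=0$, and each map $\kappa_i\to\kappa(L)$ is induced by an even map $D_i\to L$.
\end{lemma}

\begin{proof}
Shift $\n'^{\,i}$ in the same way as~$D_i$. Its standard resolution over~$\Gamma'$ shows that the even parts of $\Hom_{\Gamma'}(\n'^{\,i},L)$ and $\Ext^1_{\Gamma'}(\n'^{\,i},L)$ are the kernel and cokernel of
\[
\theta\colon L_\ev^{i+1}\to L_{\mathrm{odd}}^i,\qquad(v_0,\dots,v_i)\mapsto(zv_{k-1}-yv_k)_{1\le k\le i}.
\]
Filter by powers of~$\n$. The graded pieces of~$\theta$ have kernel $\Hom(\kappa_i,\kappa(\n^{2m}L))$ and cokernel $\Ext^1(\kappa_i,\kappa(\n^{2m}L))$, $m\ge0$. These cokernels vanish because $\kappa(\n^{2m}L)$ is a quotient of a sum of copies of $\kappa(L)$. The $\n$-adic and $p$-adic topologies agree, so $\theta$ is surjective on each step of the filtration by Nakayama's Lemma. Hence $\theta$ is surjective, and $\ker\theta$ maps onto $\Hom(\kappa_i,\kappa(L))$.

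Any $\Gamma'$-linear map~$\varphi$ from $\n'^{\,i}$ to a torsion-free $\Gamma$-module factors through~$D_i$. Indeed, $y^i\varphi(c)=c\varphi(y^i)=0$ for $c\in\n'^{\,i}\cap(h)$, and $y$ is rationally invertible. This gives the second claim. An even extension of $D_i$ by~$L$ splits after pulling it back to~$\n'^{\,i}$, and the splitting descends to~$D_i$ for the same reason.
\end{proof}

\begin{proposition}\label{pro:lattices}
We have $\Ext^1_\Gamma(D_i,D_j)_\ev=0$ for $i\le j$. A lattice~$L$ with $\Ext^1_\Gamma(L,D)_\ev=0$ belongs to $\add(\Psi N\oplus D)$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lem:lift}. For the second, it suffices by induction on the rank to split off a nonzero summand in $\add(\Psi N\oplus D)$ from $L\neq0$.

Suppose that $L$ maps onto a simple module of odd degree. The kernel of its projective cover is $D_1$ or $D_1(\sigma)$. So the map lifts to a surjection from~$L$ onto a shift of~$\Gamma$, which splits. Hence we may assume that $L$ is generated in even degrees.

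Suppose that the image of some homogeneous map $L\to\Gamma$ lies in~$\n^j$ but not in~$\n^{j+1}$, where $j\le d-2$. This gives a nonzero map $\kappa(L)\to\kappa_j$, so $\kappa(L)$ has a summand~$\kappa_i$ with $i\le j$. Take~$i$ minimal. Then $i\ge0$ because $\n L/\n^2L$ is generated by $L/\n L$, and $\Ext^1(\kappa_i,\kappa(L))=0$. By Lemma~\ref{lem:lift}, the inclusion of~$\kappa_i$ lifts to an even map $\alpha\colon D_i\to L$. The projection is an even map $L\to D_i/\n^2D_i$. It lifts to an even map $\beta\colon L\to D_i$ because $\n^2D_i=D_{i+2}$ and $\Ext^1_\Gamma(L,D_{i+2})_\ev=0$. Since $\beta\alpha$ induces $1\in\mathbb F_p$ on~$\kappa_i$, some homogeneous parts of $\beta$ and~$\alpha$ have a composite that is invertible on~$\kappa_i$. This composite is invertible on~$D_i$. So $D_i$ or $D_i(\sigma)$ is a summand of~$L$.

Otherwise, $\Hom_\Gamma(L,\Gamma)=\Hom_\Gamma(L,\n^{d-1})$ is a $\bar\Gamma$-module, and so is~$L$ by reflexivity. The ring~$O$ embeds into $\prod_{k=1}^{p-1}\Zp[\zeta_p]$ by $(\chi,\gamma)\mapsto(\zeta_p,\zeta_p^k)$. The $k$th entry of $u/x$ is congruent to~$k$ modulo $\zeta_p-1$. So $\bar\Gamma_0=O[u/x]$ is this whole product of discrete valuation rings, and $L_0$ is projective over it. Since $z/y$ is a unit of degree~$\sigma$ and $L$ is generated in even degrees, $L\cong L_0\otimes_{\bar\Gamma_0}\bar\Gamma$. This lies in $\add(D_{d-1})$.
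\end{proof}

\begin{theorem}\label{thm:cyclic}
Each cyclic group~$P$ of order dividing~$p^2$ has a cluster tilting object $C_P\in\T^P_{(p)}$ such that $\add_*(C_P)$ contains the orbits. The classes $\add_*(C_P)$ are preserved by group isomorphisms, induction and restriction.
\end{theorem}

\begin{proof}
Take $C_P=\C$ if $|P|=1$, and $C_P=M$ if $|P|=p$. If $|P|=p^2$, choose $X_j\in M^\perp$ with $\Psi X_j\cong D_j\oplus D_j(\sigma)$, and let $C_P\coloneqq M\oplus\bigoplus_{j<d}X_j$. By Propositions \ref{pro:reduction} and~\ref{pro:lattices}, $X_i$ and~$X_j$ are compatible for $i\le j$, and hence for all $i,j$ by symmetry. If $X\in C_P^\perp$, the same propositions give $\Psi X\in\add(\Psi C_P)$. As $\Psi$ is full and its kernel factors through $\add(M)$, the map $\id_X$ factors through $\add(C_P)$. So $C_P$ is cluster tilting.

This argument shows that $\add_*(C_P)$ consists of those $X\in M^\perp$ with $\Psi X\in\add(\Psi N\oplus D)$. An automorphism of~$P$ fixes each~$M_I$ up to isomorphism and preserves $\add(N_0)$. So it acts on lattices by an autoequivalence that fixes each shift of~$\Gamma$. It then fixes the modules $D_j$ and $D_j(\sigma)$, which are iterated radicals of these. Hence it preserves $\add_*(C_P)$.

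Induction from a proper subgroup sends its generators to $M_x$, $M_{xa}$, $M_a$ or their suspensions. By adjunction, the restriction of~$C_P$ to a subgroup~$H$ therefore lies in $C_H^\perp=\add_*(C_H)$.
\end{proof}

\section{The Universal Coefficient Theorem}

For a cyclic group~$E$, let $E_p$ be its Sylow $p$-subgroup, which is also a quotient of~$E$.

\begin{proposition}\label{pro:local}
If the Sylow $p$-subgroups of~$G$ are cyclic of order at most~$p^2$, then
\[
C_{G,p}\coloneqq\bigoplus_{E\subseteq G\ \mathrm{cyclic}}\Ind_E^G\Inf C_{E_p}
\]
is cluster tilting in~$\T^G_{(p)}$.
\end{proposition}

\begin{proof}
By the double coset formula and Theorem~\ref{thm:cyclic}, $[C_{G,p},C_{G,p}]_*$ is a sum of groups $\KK_*^{K\times P}(\Inf Y,\Inf Y')$. Here $K\times P$ is cyclic with Sylow $p$-subgroup~$P$, and $Y,Y'\in\add_*(C_P)$. Such a group is isomorphic to $\Z[\widehat K]\otimes[Y,Y']_*$, so it is torsion-free.

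Let $X\in C_{G,p}^\perp$. The characters induced from $p$-elementary subgroups span a subgroup of index prime to~$p$ in the representation ring \cite[Section~10.2]{Serre}. These subgroups are cyclic here. So in $\T^G_{(p)}$, the object~$\C$ is a retract of a sum of orbits $\Cont(G/E)$ with $E$ cyclic. Hence $X$ is a retract of a sum of objects $\Ind_E^G\Res^G_EX$.

Fix $E=Q\times P$ with $P=E_p$, and let $C'\coloneqq\bigoplus_{K\subseteq Q}\Cont(Q/K)\in\T^Q_{(p)}$. The objects $\Cont(Q/K)\otimes C_P=\Ind_{K\times P}^E\Inf C_P$ induce to summands of~$C_{G,p}$. So it suffices to show $\Res^G_EX\in\add_*(C'\otimes C_P)$. The group
\[
W\coloneqq[C'\otimes C_P,\Res^G_EX]_*\cong\bigoplus_{K\subseteq Q}[C_P,X\rtimes K]_*
\]
is a module over $[C'\otimes C_P,C'\otimes C_P]_*\cong[C',C']\otimes[C_P,C_P]_*$. It is torsion-free, so $X\rtimes K\in\add_*(C_P)$. Thus $W$ is projective over $[C_P,C_P]_*$. Since $p\nmid|Q|$, the ring $[C',C']$ is Morita equivalent to $\prod_K\Zp[\zeta_{|K|}][Q/K]$ by \cite[Remark~5.9]{MN1}. So it is separable over~$\Zp$, and $W$ is projective over the tensor product. Hence there is a map from an object of $\add_*(C'\otimes C_P)$ to $\Res^G_EX$ that induces an isomorphism on $[C'\otimes C_P,-]_*$. It is invertible because $\add_*(C'\otimes C_P)$ contains all orbits of~$E$.
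\end{proof}

\begin{lemma}\label{lem:global}
Let $P$ be a cyclic $p$-group and $X\in\T^P_{(p)}$. There is a compact object $X'\in\Boot^P$ with $X'_{(p)}\cong X\oplus\Sigma X$ and $X'_{(q)}\in\add_*\bigl(\bigoplus_H\Cont(P/H)_{(q)}\bigr)$ for all primes $q\neq p$.
\end{lemma}

\begin{proof}
Every map between localisations of compact objects is a unit multiple of the localisation of a map. So these localisations form a triangulated subcategory, and $X$ is the image of an idempotent~$e$ on one of them. The cone of $1-e$ is $X\oplus\Sigma X$, so this is $Y_{(p)}$ for a compact object~$Y$.

By \cite[Theorem~5.2]{MN1}, the $p$-divisible objects of~$\Boot^P$ satisfy a UCT and are classified by graded modules over a finite product of Dedekind domains. The indecomposable free modules over the factors come from retracts of orbits. The module of $Y_{\{p\}}$ is finitely generated, so it is the sum of a projective and a finite module. Let $Y_{\{p\}}\cong Y_1\oplus Y_2$ be the corresponding decomposition. Then $Y_1$ is a retract of a finite sum of localised orbits and their suspensions, and $n\cdot\id_{Y_2}=0$ for some~$n$ prime to~$p$. So $Y_2$ is a retract of the cone of~$n$ on $Y_{\{p\}}$. This is also the cone of~$n$ on~$Y$, so $Y_2$ is compact. Let $X'$ be the fibre of $Y\to Y_2$. Then $X'_{(p)}\cong Y_{(p)}$ and $X'_{\{p\}}\cong Y_1$.
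\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each prime divisor $p\notin S$ of~$|G|$ and each cyclic subgroup $E\subseteq G$, apply Lemma~\ref{lem:global} to~$C_{E_p}$ to get~$C'_{E_p}$. Let $C$ be the sum of all the objects $\Ind_E^G\Inf C'_{E_p}$ and all orbits with cyclic stabilisers. Let $q\notin S$. The orbits with cyclic stabilisers lie in $\add_*(C_{G,q})$. Hence so do the localisations at~$q$ of the summands for $p\neq q$. If $q$ divides~$|G|$, the summands for $p=q$ localise to $C_{G,q}\oplus\Sigma C_{G,q}$. If not, $C_{G,q}$ is a sum of orbits with cyclic stabilisers. So $\add_*(C_{(q)})=\add_*(C_{G,q})$, and Propositions \ref{pro:local} and~\ref{pro:criterion} finish the proof.
\end{proof}

\section{Obstructions to a Universal Coefficient Theorem}

A map~$e$ is a \emph{$C$-ghost} if $[C,e]_*=0$. We construct ghosts from one-parameter families of objects in~$\T^G_{(p)}$.

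Let $F$ be the quotient of $\Zp[T]$ by a monic polynomial of degree~$r$ that is irreducible modulo~$p$. This is a discrete valuation ring, separable over~$\Zp$. Fix $p^r$ representatives for its residue classes; parameters will be taken from this set. For $A\in\T^G_{(p)}$, let $A_F\coloneqq A^r$ with $F$ acting by matrices. Given $f_0,f_1\in[A,A]$ and a parameter~$\lambda$, form the exact triangle
\[
A_F\xrightarrow{f_0+\lambda f_1}A_F\xrightarrow{\iota}Y_\lambda\xrightarrow{\partial}\Sigma A_F,
\]
and let $e_\lambda\coloneqq\Sigma(\iota f_1)\circ\partial\colon Y_\lambda\to\Sigma Y_\lambda$.

\begin{lemma}\label{lem:ghost}
If $[C,A]_*$ is generated by $n$ elements over~$\Zp$, then $e_\lambda$ is a $C$-ghost for all but at most $n$ parameters.
\end{lemma}

\begin{proof}
For each exceptional~$\lambda$, there is $v_\lambda\in[C,A]_*\otimes F$ in the kernel of $f_0+\lambda f_1$ such that $f_1v_\lambda$ is not in its image. For $\lambda'\neq\lambda$, we have $(f_0+\lambda f_1)v_{\lambda'}=(\lambda-\lambda')f_1v_{\lambda'}$, so $f_1v_{\lambda'}$ is in that image. Hence no $v_\lambda$ is an $F$-linear combination of the others. Over a discrete valuation ring, an $n$-generated module has at most~$n$ such elements.
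\end{proof}

\begin{proposition}\label{pro:ghost}
Let $G=G_1\times G_2$ be abelian. Let $A,A'\in\T^G_{(p)}$ be inflated from $G_1$ and~$G_2$, respectively. Let $f_0,f_1\in\Z[\widehat G_1\times G_1]$ and $g_0,g_1\in\Z[\widehat G\times G_2]$. Assume the following.
\begin{enumerate}
\item The rings $\mathcal O\coloneqq[A\otimes A',A\otimes A']_*$ and $\mathcal O'\coloneqq[A',A']_*$ are torsion-free quotients of $\Zp[\widehat G\times G]$, concentrated in degree~$0$.
\item $f_0,f_1$ generate the unit ideal in $\mathcal O\otimes\Q$, and $g_0,g_1$ do so in $\mathcal O'\otimes\Q$.
\item For all~$F$ and all units $\lambda,\mu\in F$, the element $f_1g_1$ is not in the ideal of $\mathcal O\otimes F$ generated by $f\coloneqq f_0+\lambda f_1$ and $g\coloneqq g_0+\mu g_1$.
\end{enumerate}
Then for each $C\in\T^G_{(p)}$, some $X\in\T^G_{(p)}$ has two $C$-ghosts in $[X,\Sigma X]$ with nonzero product.
\end{proposition}

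\begin{proof}
Form $(Y,e)$ from $A$ and~$f$ in $\T^{G_1}_{(p)}$, and inflate to~$G$. Form $(Y',e')$ from $A'$ and~$g$. Let $X\coloneqq Y\otimes Y'$. The map $e\otimes1$ is a $C$-ghost if $e$ is a $(C\otimes Y'^\vee)$-ghost. Suppose that $[C,A\otimes A']_*$ has $n$ generators. Then $[C,A\otimes Y']_*$ is generated by $2rn$ elements. By Lemma~\ref{lem:ghost}, for each~$\mu$, at most $2rn$ values of~$\lambda$ fail to make $e\otimes1$ a ghost. The same holds with the roles reversed. By (1) and~(2), $f$ is a zero divisor in $\mathcal O\otimes F$ for at most $r\cdot\operatorname{rank}\mathcal O$ parameters, and similarly for~$g$ and~$\mathcal O'$. So only a constant multiple of $rp^r$ among the $p^{2r}$ pairs are excluded. For large~$r$, we may choose units $\lambda,\mu$ such that $f$ and~$g$ are not zero divisors and both $e\otimes1$ and $1\otimes e'$ are $C$-ghosts. It remains to prove $e\otimes e'\neq0$.

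Averaging with the separability idempotent of~$F$ turns any map~$\varphi$ between objects with $F$-actions into an $F$-linear map~$\varphi^\natural$. This operation fixes $F$-linear maps and commutes with composition with them.

The group $[A'_F,Y']_*\cong\Hom_{\Zp}(F,(\mathcal O'\otimes F)/g)$ is concentrated in degree~$0$. So an endomorphism of~$Y'$ is determined by its composite with $\iota'\colon A'_F\to Y'$. It follows that $\mathcal O'\otimes F$ acts on~$Y'$, extending the central action, and that $g$ acts by zero. Suppose $e\otimes e'=0$. Then $e\otimes\iota'g_1=\varphi\circ(1\otimes g)$ for some $\varphi\colon Y\otimes A'_F\to\Sigma Y\otimes Y'$. Replacing $\varphi$ by~$\varphi^\natural$, we may assume that it is linear for the $F$-actions on the second factors. As $G_2$ acts trivially on~$Y$, the maps $1\otimes g_0$ and $1\otimes g_1$ are given by the central action. Therefore, $\varphi\circ(1\otimes g)=(1\otimes g)\circ\varphi=0$. With $Y_0\coloneqq Y\otimes A'$, the long exact sequence for~$Y'$ now gives
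\begin{equation}\label{eq:divisible}
g_1\cdot(e\otimes1)\in g\cdot\bigl([Y_0,\Sigma Y_0]\otimes F\bigr).
\end{equation}

The object~$Y_0$ is the cone of~$f$ on $(A\otimes A')_F$. As above, $[(A\otimes A')_F,Y_0]_*$ is $\Hom_{\Zp}(F,(\mathcal O\otimes F)/f)$ in degree~$0$. So $[Y_0,\Sigma Y_0]$ is the cokernel of precomposition with~$f$ on this group. The map $\psi\mapsto\psi^\natural(1)$ descends to a map $[Y_0,\Sigma Y_0]\to(\mathcal O\otimes F)/f$. It commutes with the central action and sends $e\otimes1$ to~$\pm f_1$. Apply it to~\eqref{eq:divisible} and multiply the two copies of~$F$. This gives $f_1g_1\in(f,g)$, contradicting~(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that~\eqref{eq:UCT} holds. Then a ghost $A\to B$ lies in the $\Ext$ term, and by naturality any ghost $B\to B'$ kills this term. So the last claim of the theorem follows from the first.

Objects of $\T^G_{(p)}$ are $S$-divisible because $p\notin S$. Induction from a subgroup is faithful by the double coset formula, and it maps $\Res C$-ghosts to $C$-ghosts. For odd~$p$, the group~$G$ contains $\Z/p\times\Z/p$ or~$\Z/p^3$. So it suffices to verify the hypotheses of Proposition~\ref{pro:ghost} in the following four cases. In the last three, we take $G_2=1$ and $A'=\C$.

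\emph{$G=\Z/p\times\Z/p$, $p$ odd.} Let $A$ and~$A'$ be the inflations of~$M_a$ from the two factors. Then $\mathcal O$ is the tensor square of $R/(a,xu)$, and $\mathcal O'=\Z[\widehat G_1]\otimes R/(a,xu)$. Take $f=x_1-\lambda u_1$ and $g=x_2-\mu u_2$, where the index names the factor. Condition~(2) holds because $a\equiv p$ modulo $(x,u)$. Map $\mathcal O\otimes F$ to $(F/p)[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$ by $u_k\mapsto\varepsilon_k$, $x_1\mapsto\lambda\varepsilon_1$, $x_2\mapsto\mu\varepsilon_2$. This is well defined because $\Phi(1+c\varepsilon_k)=p+\binom p2c\varepsilon_k=0$ for odd~$p$. It kills $f$ and~$g$, but not $f_1g_1=u_1u_2$.

\emph{$G=\Z/p^3$, $p$ odd.} Let $P\subseteq G$ have order~$p^2$. Let $\eta$ generate~$G$, and let $\chi$ generate~$\widehat G$. Put $\gamma\coloneqq\eta^p$ and $A\coloneqq\Ind_P^GM_{ab}$. The restriction of~$A$ to~$P$ is a sum of $p$ copies of~$M_{ab}$, which $\eta$ permutes cyclically. So $\mathcal O=(R/(ab,xu))[\eta]/(\eta^p-\gamma)$. Take $f=\eta-1-\lambda x$ and $g=p-\mu x^{p-1}$. Condition~(2) holds because $ab\equiv p^2$ modulo $(x,\eta-1)$. The ring $F[x]/(g)$ is a discrete valuation ring with uniformiser~$x$, and $p$ has valuation $p-1$ in it. Put $\eta=1+\lambda x$ in this ring. Then $u=\eta^p-1$ has valuation at least~$p$, and $a$ and~$b$ have valuation at least $p-1$. So both $xu$ and $ab$ have valuation at least $p+1$. Hence $\mathcal O\otimes F$ maps to $F[x]/(g,x^{p+1})$. This kills $f$ and~$g$, but not $f_1g_1=x^p$.

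\emph{$G=\Z/16$, $\Z/8\times\Z/2$ or $\Z/4\times\Z/4$.} There is a subgroup~$H$ with $H\cong G/H\cong\Z/4$. Take $A=\Cont(G/H)$, so that $\mathcal O=\Z_{(2)}[\widehat H\times G/H]$. Let $\chi\in\widehat G$ and $\eta\in G$ give generators of the two factors. Take $f=\eta-1-2\lambda$ and $g=\chi-1-2\mu$. Since $(1+2c)^4\equiv1\bmod8$ for $c\in F$, the ring $(\mathcal O\otimes F)/(f,g)$ maps onto $F/8$. So $f_1g_1=4$ is nonzero in it.

\emph{$G=\Z/4\times(\Z/2)^2$ or $(\Z/2)^4$.} Take $A=\Cont(G/H)$ with $H\cong(\Z/2)^3$. Then $\mathcal O$ is the group ring of $(\Z/2)^4$, generated by some $\chi_1,\chi_2,\chi_3\in\widehat G$ and $\eta\in G$. Take $f=3+\eta-\lambda(\chi_3-1)$ and $g=3+\chi_1-\mu(\chi_2-1)$. The elements $3+\eta$ and $3+\chi_1$ are rationally invertible. Map $\mathcal O\otimes F$ to $(F/2)[\varepsilon_1,\varepsilon_2]/(\varepsilon_1^2,\varepsilon_2^2)$ by sending $\chi_3,\eta,\chi_2,\chi_1$ to $1+\varepsilon_1$, $1+\lambda\varepsilon_1$, $1+\varepsilon_2$, $1+\mu\varepsilon_2$. This kills $f$ and~$g$ and sends $f_1g_1$ to $\varepsilon_1\varepsilon_2\neq0$.
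\end{proof}

\section{Actions on Kirchberg algebras}

Every action of a finite group on a nuclear $\Cst$-algebra is $\KK^G$-equivalent to a pointwise outer action on a stable Kirchberg algebra \cite[Theorem~2.1]{Meyer}. Two actions of the latter kind are cocycle conjugate if and only if they are $\KK^G$-equivalent \cite[Theorem~A]{GS}. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Let $G$, $S$, $\Kr$ and~$U$ be as in Theorem~\ref{thm:main}. Consider the pointwise outer $G$-actions on stable Kirchberg algebras that are $S$-divisible and belong to~$\Boot^G$. The functor~$U$ induces a bijection from their cocycle conjugacy classes to the isomorphism classes of countable graded $\Kr$-modules of finite projective dimension.
\end{corollary}

\begin{example}
We may take $S=\emptyset$ for all groups of square-free order, for all cyclic groups of cube-free order, such as~$\Z/4$, and for the affine group $\Z/5\rtimes\Z/4$. For the symmetric group on five letters, it suffices to invert~$2$ instead of~$30$. For $\Z/3\times\Z/3$ and $\Z/27$, there is a UCT~\eqref{eq:UCT} if and only if $3\in S$.
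\end{example}

\begin{remark}\label{rem:two}
Theorems \ref{thm:main} and~\ref{thm:no} decide whether a UCT~\eqref{eq:UCT} exists, except possibly when $2\notin S$ and the Sylow $2$-subgroup is not cyclic of order at most~$4$ and has no abelian subgroup of order~$16$. A maximal abelian normal subgroup of such a $2$-group is its own centraliser. It has order at most~$8$, and the Sylow $2$-subgroups of its automorphism group have order at most~$8$. So the undecided Sylow subgroups have order at most~$64$. They include the Klein four-group and~$\Z/8$, for which we do not know the answer.
\end{remark}

\end{document}
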